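\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CZF}{\mathrm{CZF}}
\newcommand{\CZFP}{\mathrm{CZF}_{\mathcal P}}
\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\IKP}{\mathrm{IKP}}
\newcommand{\IKPP}{\mathrm{IKP}(\mathcal P)}
\newcommand{\KPP}{\mathrm{KP}(\mathcal P)}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\LEM}{\mathrm{LEM}}
\newcommand{\REM}{\mathrm{REM}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\SP}{\Sigma_0^{\mathcal P}}
\DeclareMathOperator{\df}{def}
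\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\lab}{lab}

\title{Where the Constructible Universe Fails Constructively}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matthews and Rathjen showed that Constructive Zermelo-Fraenkel set theory with Power Set does not prove Exponentiation in $L$. We show that this theory is consistent with the outright failure in $L$ of both Exponentiation and Strong Collection, and that it does not prove that every ordinal is constructible. This answers a question of Lubarsky for that theory and its subtheories. Over $\IZF$ we obtain the opposite answer from an extra axiom, which follows from Excluded Middle and holds in all Heyting-valued and realizability models over $\ZFC$. In particular, the Kleene realizability universe satisfies $V=L$.
\end{abstract}

\section{Introduction}

Much of the usefulness of G\"odel's constructible universe comes from its being an \emph{inner model}. For a background theory $T$, this asks three things of $L$:
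\begin{itemize}\setlength\itemsep{0pt}
\item it is a definable transitive class,
\item it satisfies the axioms of $T$,
\item it contains every ordinal.
\end{itemize}
All three are theorems when $T$ is $\ZF$. Without Excluded Middle only the first is routine, and this paper is about the other two.

Lubarsky \cite{Lu} developed $L$ in Intuitionistic Zermelo-Fraenkel set theory, $\IZF$, and proved that it satisfies $\IZF$ and $V=L$. Crosilla \cite{Cr} and Matthews and Rathjen \cite{MR} did the same for Intuitionistic Kripke-Platek set theory, $\IKP$. Between these theories lie Constructive Zermelo-Fraenkel set theory, $\CZF$, and its extension $\CZFP$ by Power Set. The main theorem of \cite{MR} says that $\CZFP$ does not prove Exponentiation in $L$. It has a classical precursor in Mathias's analysis of Power Kripke-Platek set theory \cite[6.47]{Ma}.

In intuitionistic logic an unprovable statement may still be irrefutable. Our first result shows that Exponentiation in $L$ can really be false, and that Strong Collection can be false there too. Let $\REM$ be Excluded Middle for bounded formulae. Let $\Gamma$ consist of the sentences $\forall\vec x\,\delta(\vec x)$ such that $\delta$ is $\SP$ and is true of all sets of rank below $\omega_1^{CK}$. For example, $\Gamma$ contains the well-ordering theorem.

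\begin{theorem}\label{thm:A}
The theory $\CZFP+\REM+\Gamma$ is consistent. It proves that, in $L$, every set is countable, Exponentiation is false, and an instance of Strong Collection is false.
\end{theorem}

\noindent So $\CZFP$ proves in $L$ neither of the two schemes that $\CZF$ adds to $\IKP$.

The third condition is the subject of a question from \cite{Lu}: is every ordinal constructible? As a test case, Matthews and Rathjen proposed the ordinals
\[
\delta_{t,c}=\bigcup_{n\in\omega}\Big(\big((n+2)\cup\{t\}\big)+c(n)\Big),
\]
where $t\subseteq 1$ and $c\colon\omega\to2$, and asked whether these are provably in $L$. Wang has since shown that $\Ord\subseteq L$ is equivalent to $V=L$ if there are two incomparable ordinals \cite{W1}, that all plump ordinals are constructible \cite{W2}, and that $\CZF+V=L$ is equiconsistent with $\CZF$ \cite{W3}. In \cite{W2} Lubarsky's question is reported as open for all the usual intuitionistic set theories. Our main theorem settles it for $\IKP$, $\CZF$ and $\CZFP$.

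\begin{theorem}\label{thm:B}
$\CZFP\nvdash\Ord\subseteq L$. Indeed, $\CZFP$ does not prove that $\delta_{t,c}\in L$ for all $t$ and $c$.
\end{theorem}

\noindent The proof takes place in a Kripke model with two nodes. We show that its constructible levels of recursive height are well-quasi-ordered, and hence too few to record every $c$.

With Full Separation the picture is reversed. Call an ordinal $\lambda$ \emph{connected} if $\beta\notin\gamma$ and $\gamma\notin\beta$ imply $\beta=\gamma$ for all $\beta,\gamma\in\lambda$. The axiom of \emph{Connected Presentation}, $\CP$, says that every ordinal is the image of a subset of a connected ordinal. It is a trivial theorem of $\ZF$. Let $\LEM$ be the sentence saying that every subset of $1$ is $0$ or $1$.

\begin{theorem}\label{thm:C}\
\begin{enumerate}\setlength\itemsep{0pt}
\item $\IZF$ proves that $\delta_{t,c}\in L$ for all $t$ and $c$.
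\item $\IZF+\CP$ proves $\Ord\subseteq L$, and it proves $\neg\LEM\to V=L$.
\item $\CP$ holds in every Heyting-valued model, and in the realizability universe over every partial combinatory algebra, built over a model of $\ZFC$.
\end{enumerate}
\end{theorem}

\noindent This helps to explain why anti-classical models of $V\neq L$ have been so hard to find, as noted in \cite{W1}. We have not been able to remove $\CP$ from (2), so Lubarsky's question remains open for $\IZF$ itself.

\section{Theories and Hierarchies}

Our metatheory is $\ZFC$, and the theories are formulated as in \cite{MR}. The axioms of $\IKP$ are Extensionality, Empty Set, Pairing, Unions, Strong Infinity, Set Induction, and Separation and Collection for bounded formulae. A formula is $\SP$ if each of its quantifiers is bounded by $\in$ or by $\subseteq$. The theory $\IKPP$ adds Power Set and extends Separation and Collection to $\SP$-formulae, and $\KPP$ is its classical version. The theory $\CZF$ is $\IKP$ with Subset Collection and with \emph{Strong Collection},
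\[
\forall x\in a\,\exists y\,\varphi\to\exists b\,(\forall x\in a\,\exists y\in b\,\varphi\wedge\forall y\in b\,\exists x\in a\,\varphi).
\]
We have $\IKPP\subseteq\CZFP\subseteq\IZF$.

An \emph{ordinal} is a transitive set of transitive sets. Let $\df(X)$ be the set of subsets of $X$ which are first-order definable over $\langle X,\in\rangle$ with parameters, and put
\[
L_\alpha=\bigcup_{\beta\in\alpha}\df(L_\beta),\qquad L=\bigcup_{\alpha\in\Ord}L_\alpha .
\]
This is the hierarchy of Lubarsky's question. We make no use of the hierarchies generated by fundamental operations in \cite{MR}, and Section~\ref{sec:ord} depends on the exact strength of $\df$. We need the following known results.

\begin{theorem}[\cite{Lu,Cr,MR}]\label{thm:basic}
In $\IKP$ the operation $\alpha\mapsto L_\alpha$ is $\Sigma_1$-definable and absolute for $L$, the class $L$ satisfies $\IKP$, and every $L_\alpha$ equals $L_{\alpha^*}$ for some ordinal $\alpha^*\in L$. In $\IZF$ the class $L$ satisfies $\IZF$.
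\end{theorem}

\begin{theorem}[Rathjen]\label{thm:rathjen}
Let $\delta$ be a $\SP$-formula and suppose that $\exists\vec x\,\delta(\vec x)$ is a sentence.
\begin{enumerate}\setlength\itemsep{0pt}
\item \textnormal{\cite[4.8]{R1}} If $\CZFP$ proves it, then so does $\IKPP$.
\item \textnormal{\cite[8.2]{R2}} If $\KPP$ proves it, then it has witnesses of rank below the Bachmann-Howard ordinal, and so of recursive rank.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{BP,MS}]\label{thm:pd}
If $\lambda<\omega_1^{CK}$, then every element of $L_\lambda$ is definable over $L_\lambda$ without parameters.
\end{theorem}

\section{Exponentiation and Collection in the Constructible Universe}

We use the realizability with sets of witnesses from Section 4 of \cite{R1}, in the version without truth; see also Section 7 of \cite{MR}. Its realizers code partial set-recursive functions, among which are power set and separation by bounded formulae. An atomic formula is realized by every set if it is true, and by none otherwise. Conjunctions, implications and universal statements are realized by pairs and functions as usual. A disjunction or an existential statement is realized by an inhabited set of pairs, each consisting of a tag or a witness together with a realizer for the corresponding instance. Every theorem of $\CZFP$ is realized, provably in $\IKPP$.

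\begin{lemma}\label{lem:con}
$\CZFP+\REM+\Gamma$ is consistent.
\end{lemma}

\begin{proof}
Over $\CZFP$, the scheme $\REM$ is equivalent to $\forall x\forall y\,(x\in y\vee x\notin y)$, and it makes every $\SP$-formula decidable. If the theory were inconsistent, there would be a single sentence $\forall\vec x\,\delta$ in $\Gamma$ with
\[
\CZFP\vdash\REM\to\neg\neg\exists\vec x\,\delta',
\]
where $\delta'$ is the negation normal form of $\neg\delta$.

Argue in $\KPP$. The function sending $x,y$ to $\{\langle0,0\rangle\mid x\in y\}\cup\{\langle1,0\rangle\mid x\notin y\}$ realizes $\REM$. Hence $\neg\neg\exists\vec x\,\delta'$ is realized, and by classical logic so is $\exists\vec x\,\delta'$. A realized formula in negation normal form is true, by induction on the formula. For the quantifier $\forall x\subseteq a$ one uses that a true inclusion is realized by a constant function.

Thus $\KPP\vdash\exists\vec x\,\neg\delta$. By Theorem~\ref{thm:rathjen}(2) this contradicts the definition of $\Gamma$.
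\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $<_i$ be the $i$th recursively enumerable binary relation on $\omega$. For $e$ coding a pair $\langle i,\varphi\rangle$, let $D(e,x)$ be the $\Sigma_1$-formula
\[
\exists\alpha\supseteq\omega\ \exists f\,\big(\alpha\in\Ord\wedge f\text{ is an isomorphism of }{<_i}\text{ with }\alpha\wedge x=\{n\in\omega\mid L_\alpha\models\varphi(n)\}\big).
\]
Let $A(e)$ be $\exists x\,(D(e,x)\wedge e\notin x)$ and let $B(e)$ be $\exists x\,(D(e,x)\wedge e\in x)$. In $\ZFC$ these define disjoint sets of integers. The first set is $\Sigma^1_2$, so it is also defined by a $\SP$-formula $\chi(e)$ with parameter $\omega$. Since the $L$-hierarchy and satisfaction are given by total $\Sigma_1$-operations, each of the following can be written as a member of $\Gamma$:
\begin{enumerate}[label=(\alph*)]\setlength\itemsep{0pt}
\item every infinite ordinal is isomorphic to some $<_i$;
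\item every element of $L_\alpha$ is definable over $L_\alpha$ without parameters;
\item for all $e\in\omega$, $A(e)\to\chi(e)$ and $B(e)\to\neg\chi(e)$.
\end{enumerate}

Now argue in $\CZFP+\REM+\Gamma$. By $\REM$ the ordinals are linearly ordered and belong to $L$. The satisfaction relation of $L_\alpha$ is in $L$, so by (b) the class $L$ contains a surjection of $\omega$ onto $L_\alpha$ for each infinite $\alpha$. Hence every set is countable in $L$. By Cantor's argument, no element of $L$ contains all constructible functions $\omega\to2$.

Since $\chi$ is decidable, (c) gives $\neg A(e)\vee\neg B(e)$ for every $e$. As $A$ and $B$ are $\Sigma_1$, the same holds in $L$. Thus $L$ satisfies
\[
\forall e\in\omega\,\exists y\,\big((y=\langle e,0\rangle\wedge\neg A(e))\vee(y=\langle e,1\rangle\wedge\neg B(e))\big).
\]
Suppose that $b\in L$ witnesses Strong Collection for this statement, and let $x=\{e\mid\langle e,1\rangle\in b\}$. Then $x\in\df(L_\alpha)$ for some infinite $\alpha$, so by (a) and (b) there is an $e=\langle i,\varphi\rangle$ with $D(e,x)$. The isomorphism involved is in $L$, because its inverse is given by the $\Sigma$-recursion ``take the $<_i$-least element not yet used''. So $D(e,x)$ holds in $L$.

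If $e\in x$, then $B^L(e)$, which contradicts $\langle e,1\rangle\in b$. Hence $e\notin x$. But then $A^L(e)$ and $\langle e,0\rangle\in b$, which is again a contradiction.
\end{proof}

\section{Ordinals outside the Constructible Universe}\label{sec:ord}

\subsection{A Kripke Model with Two Nodes}

\begin{defn}
A \emph{name} is a pair $x=\langle x^0,x^1\rangle$ such that $x^0$ is a set of names and $y^1\in x^1$ for all $y\in x^0$. We call $x^0$ the \emph{present} and $x^1$ the \emph{future} of $x$. For a set $u$, let $\check u=\langle\{\check v\mid v\in u\},u\rangle$.
\end{defn}

The Kripke model $\mathcal K$ has nodes $0<1$. At node $1$ it is the universe $V$. At node $0$ its domain is the class of names, equality is identity, and $y\in x$ means $y\in x^0$. The transition map is $x\mapsto x^1$. We write $\Vdash$ for forcing at node $0$.

\begin{lemma}\label{lem:sound}
$\KPP$ proves that each axiom of $\IKPP$ is forced.
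\end{lemma}

\begin{proof}
The class of names is $\Delta_1$. At node $0$, a quantifier bounded by $\in a$ ranges over $a^0$, and one bounded by $\subseteq a$ ranges over the names $y$ with $y^0\subseteq a^0$ and $y^1\subseteq a^1$. So the forcing relation for a $\SP$-formula is $\Delta_1^{\mathcal P}$, and $\KPP$ has Separation and Collection for it.

Separation is witnessed by $\langle\{y\in a^0\mid{\Vdash\varphi(y)}\},\{u\in a^1\mid\varphi(u)\}\rangle$, and Power Set by $\langle\{y\mid{\Vdash y\subseteq a}\},\mathcal P(a^1)\rangle$. For Collection, collect a set $b^0$ of names for node $0$ and a set $b^1$ for node $1$, and add to $b^1$ the futures of the members of $b^0$. Set Induction follows by induction on the rank of names, and $\check\omega$ witnesses Strong Infinity. The other axioms are immediate.
\end{proof}

From now on we work in $\ZFC$. A name $W$ which is forced to be transitive is itself a Kripke structure. For $\vec a$ from $W^0$, a formula $\varphi$ defines the name
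\[
\big\langle\{z\in W^0\mid W\Vdash\varphi(z,\vec a)\},\ \{u\in W^1\mid W^1\models\varphi(u,\vec a^{\,1})\}\big\rangle .
\]
The integers of $\mathcal K$ are standard, so these names make up the present of $\df(W)$ as computed in $\mathcal K$. Its future is $\df(W^1)$.

\begin{defn}
If $S$ is a set of levels of heights below $\lambda$, then $\langle\bigcup_{X\in S}\df(X)^0,L_\lambda\rangle$ is a \emph{level} of \emph{height} $\lambda$, said to be \emph{generated} by $S$. The levels $\check L_\lambda$ are called \emph{classical}. For levels $X$ and $Y$, write $X\le Y$ if $X\in\df(Y)^0$, and let $\Lev(Y)$ be the set of levels in $Y^0$.
\end{defn}

If $\beta$ is forced to be an ordinal, then $L_\beta$ as computed in $\mathcal K$ is a level of height $\beta^1$. Relativizing definitions shows that $X\le Y$ implies $\df(X)^0\subseteq\df(Y)^0$. Hence $\le$ is transitive, $\Lev(Y)$ is closed downwards under $\le$, and $Y$ is generated by $\Lev(Y)$.

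For a level $Y$ of height $\lambda$, let $Y^*$ be the following classical structure. Its domain is $Y^0$. Its relations are $y\in x^0$ and, for each formula $\psi$, the relation $L_\lambda\models\psi(z_1^1,\dots,z_k^1)$. Definitions in $Y^*$ may use parameters.

\begin{lemma}\label{lem:express}
Let $Y$ be a level of recursive height $\lambda$.
\begin{enumerate}\setlength\itemsep{0pt}
\item Every element of $L_{\lambda+1}$ is the future of an element of $\df(Y)^0$.
\item If $Y$ is not classical, then $\df(Y)^0$ contains every name $z$ such that $z^0\subseteq Y^0$ is definable in $Y^*$ and $z^1\in\df(L_\lambda)$.
\item Every subset of $Y^0$ definable in $Y^*$ is the present of an element of $\df(Y)^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from Theorem~\ref{thm:pd}.

For (2), suppose first that $Y$ forces $\varphi\vee\neg\varphi$ for every sentence $\varphi$ with parameters from $Y^0$. Then $Y$ forces exactly the sentences true in its future. By Theorem~\ref{thm:pd}, the map $z\mapsto z^1$ is then an isomorphism of $Y^0$ with $L_\lambda$, and so $Y=\check L_\lambda$. A non-classical $Y$ therefore has a sentence $\tau$ which is true in the future but not forced.

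Translate formulae $\chi$ of $Y^*$ as follows. Send an atomic membership or equation $\theta$ to $\theta\vee\tau$, and the relation given by $\psi$ to $\neg\neg\psi\vee\tau$. Send $\neg\chi$ to $\chi^\tau\to\tau$, and let the translation commute with $\wedge$ and $\exists$. By induction, $\chi^\tau$ is always true in the future, and it is forced exactly when $Y^*\models\chi$. If $\chi$ defines $z^0$ and $\psi$ defines $z^1$ without parameters, then $\chi^\tau\wedge\neg\neg\psi$ defines $z$.

For non-classical $Y$, (3) follows from (2) by taking the future to be $L_\lambda$. For $Y=\check L_\lambda$, a definable subset of $Y^*$ is the present of $\check u$ for some $u\in\df(L_\lambda)$.
\end{proof}

In particular there are finitely many levels of each finite height, and these levels and their sets $\df(X)^0$ can be computed.

\subsection{Terms}

Fix an infinite recursive ordinal $\Lambda$, and identify the ordinals up to $\Lambda$ with notations from a recursive well-order. We also identify the natural numbers with the elements of $V_\omega$ by Ackermann's enumeration, in which each $V_k$ is an initial segment.

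Call a name \emph{finite} if its future is in $V_\omega$, and let $N_n$ be the number of names with future in $V_n$. Then $N_0=0$ and $N_{n+1}\le2^{N_n}\cdot2^{|V_n|}\le2^{2N_n}$. By induction, $2N_n+2\le|V_{n+3}|$. List the finite names recursively in order of the ranks of their futures, and let the number $2j$ be a \emph{constant} whose \emph{value} is the $j$th of them. Then
\begin{equation}\label{eq:const}
\text{a name with future in }V_n\text{ is the value of a constant in }V_{n+3}.
\end{equation}

\begin{defn}
The following notions are defined by recursion on $\mu$, for $\omega\le\mu\le\Lambda$.
\begin{itemize}\setlength\itemsep{0pt}
\item A \emph{$\mu$-term} is a constant, or an odd number coding a tuple $(\nu,F,\varphi,\vec s\,)$. Here $\omega\le\nu<\mu$, $F$ is a finite set of $\nu$-terms, $\varphi$ is a formula and $\vec s$ is a tuple of $\nu$-terms.
\item A level is \emph{labelled} if it has finite height or is one of the levels $W(\nu,F)$.
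\item For a finite set $F$ of $\mu$-terms, $W(\mu,F)$ is the level of height $\mu$ generated by those labelled levels $X$ of smaller height for which $\df(X)^0$ contains the value of no member of $F$.
\item The \emph{value} of $(\mu,F,\varphi,\vec s\,)$ is the name defined over $W(\mu,F)$ by $\varphi$ from the values of $\vec s$. It is $\check\emptyset$ if some of those values lie outside $W(\mu,F)^0$.
\end{itemize}
Let $D_\mu$ be the set of true statements of the forms $m\in n$, $m=n$, $m^1\in n^1$ and $m^1=n^1$ about the values of $\mu$-terms $m$ and $n$.
\end{defn}

The values of $\mu$-terms are exactly the finite names and the members of $\df(X)^0$ for labelled $X$ of height below $\mu$. By Lemma~\ref{lem:express}(1), their futures make up $L_\mu$.

\begin{lemma}\label{lem:diagram}
Let $\omega\le\lambda\le\Lambda$. The set of $\lambda$-terms with value in $W(\lambda,F)^0$ is arithmetical in $D_\lambda$, uniformly in $\lambda$ and $F$. Moreover, $D_\lambda$ is definable over $L_\lambda$.
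\end{lemma}

\begin{proof}
The members of $\df(W(\nu,G))^0$ are the values of the terms $(\nu,G,\varphi,\vec s\,)$, and the levels of finite height are computable. So the definition of $W(\lambda,F)$ is arithmetical in $D_\lambda$, which is the first claim.

It follows that, for fixed $\varphi$, forcing $\varphi$ in $W(\mu,F)$ is arithmetical in $D_\mu$. The present and the future of the value of a $(\mu+1)$-term are both determined by the $\mu$-terms which give their elements. So each statement about $(\mu+1)$-terms of the four forms above translates effectively into an arithmetical statement about $D_\mu$. The set $D_\omega$ is recursive.

Consider the pairs $(\nu,\sigma)$ such that $\sigma$ is a sentence of arithmetic with one extra predicate and $\sigma$ is true of $D_\nu$. Let $E(\mu)$ be the set of those with $\omega\le\nu<\mu$. Let $E(\mu,k)$ consist of $E(\mu)$ together with those pairs $(\mu,\sigma)$ for which $\sigma$ has at most $k$ logical symbols. Tarski's clauses, with the translation above as the atomic clause, give an arithmetical condition, uniform in $\mu$ and $k$, whose only solution is $E(\mu,k)$.

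Suppose that $E(\mu,k)\in L_\lambda$ for all $k$ and all infinite $\mu<\lambda$. Then $E(\lambda)$ is definable over $L_\lambda$. So are $D_\lambda$ and each $E(\lambda,k)$, as they are arithmetical in $E(\lambda)$. In particular $E(\lambda,k)\in L_{\lambda+1}$, and the lemma follows by induction.
\end{proof}

The next lemma lets a level evaluate the terms for its own elements. It is in the spirit of the arithmetical copies of $L_\lambda$ in \cite{BP}.

\begin{lemma}\label{lem:eval}
Let $\omega\le\lambda\le\Lambda$.
\begin{enumerate}\setlength\itemsep{0pt}
\item The relation ``$n$ is a $\lambda$-term whose value has future $u$'' is definable over $L_\lambda$.
\item Suppose that every level of height below $\lambda$ is labelled, and let $Y$ be a level of height $\lambda$. Then the relation ``$c^1$ is a $\lambda$-term with value $z$'', for $c,z\in Y^0$, is definable in $Y^*$.
\end{enumerate}
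\end{lemma}

\begin{proof}
We prove (2) by induction on $\lambda$, assuming (1), and return to (1) at the end.

If $Y^0$ is finite there is nothing to prove. Otherwise the heights of the members of $\Lev(Y)$ have no finite bound. By Lemma~\ref{lem:express}(1), every term is then the future of an element of $Y^0$. So $Y^*$ can quantify over terms, and by Lemma~\ref{lem:diagram} it can refer to $D_\lambda$. Also, every element of $Y^0$ is the value of a $\lambda$-term.

For a relation $P$ between $\lambda$-terms and elements of $Y^0$, let $P^+(n,z)$ hold if
\begin{enumerate}[label=(\roman*)]\setlength\itemsep{0pt}
\item the value of $n$ has future $z^1$;
\item for each $y\in z^0$ there is an $m$ such that $P(m,y)$ and $(m\in n)\in D_\lambda$;
\item whenever $(m\in n)\in D_\lambda$, there are $y\in z^0$ and $m'$ such that $P(m',y)$ and $(m=m')\in D_\lambda$.
\end{enumerate}
If $P$ is definable in $Y^*$, then so is $P^+$. Call $P$ \emph{sound} if $P(n,z)$ implies that $n$ has value $z$, and say that $P$ \emph{reaches} $z$ if $P(n,z)$ for some $n$. Three facts are immediate, the second by induction on $z$:
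\begin{itemize}\setlength\itemsep{0pt}
\item if $P$ is sound, then so is $P^+$;
\item if $P\subseteq P^+$, then $P$ is sound;
\item if $P$ is sound and reaches each element of $z^0$, then $P^+(n,z)$ for all $\lambda$-terms $n$ with value $z$.
\end{itemize}

Say that a name $x$ \emph{codes} $(c,z)$ if $\{y^0\mid y\in x^0\}=\{\{c\},\{c,z\}\}$. For $R\in Y^0$, let $P_R(n,z)$ hold if $n$ is a $\lambda$-term and some element of $R^0$ codes a pair $(c,z)$ with $c^1=n$. Let $P_0$ be the union of those $P_R$ for which $P_R\subseteq P_R^+$, and let $P_{k+1}=P_k^+$. Each $P_k$ is sound and definable in $Y^*$. We claim that $P_6$ is the required relation.

By the third fact, it is enough to show that $P_0$ reaches $z_6$ whenever $z_0\in Y^0$ and $z_{i+1}\in z_i^0$ for $i<6$. Choose $W_0\in\Lev(Y)$, and $W_{i+1}\in\Lev(W_i)$ for $i<5$, such that $z_i\in\df(W_i)^0$. Then $z_6\in W_5^0$. Let $\mu$ be the maximum of $\omega$ and the height of $W_0$.

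Every $z\in W_5^0$ is the value of a $\mu$-term which is the future of some $c\in\df(W_3)^0\subseteq W_2^0$. This follows from Lemma~\ref{lem:express}(1), together with \eqref{eq:const} if $W_5$ has finite height. Any two elements of $W_2^0$ have a code in $\df(W_1)^0\subseteq W_0^0$. Let $S$ be the set of all $x\in W_0^0$ coding a pair $(c,z)$ such that $c\in W_2^0$, $z\in W_5^0$ and $c^1$ is a $\mu$-term with value $z$.

The set $S$ is definable in $W_0^*$, by the induction hypothesis or because $W_0^0$ is finite. By Lemma~\ref{lem:express}(3), we have $S=R^0$ for some $R\in\df(W_0)^0\subseteq Y^0$. Now $P_R$ is sound and reaches exactly the elements of $W_5^0$. Since $W_5$ is transitive, $P_R\subseteq P_R^+$. So $P_0$ reaches $z_6$, as claimed.

Part (1) is proved by the same induction carried out in $L_\lambda$. Replace values by their futures, use the statements $m^1\in n^1$ and $m^1=n^1$ of $D_\lambda$, and omit (i). The levels $W_i$ become sets $L_{\mu_i}$ with $\lambda>\mu_0>\dots>\mu_5$, codes become ordered pairs, and $R$ is the set $S$ itself.
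\end{proof}

\subsection{Counting the Levels}

We use Laver's theorem \cite{La}, in the following form. Let $Q$ be a better-quasi-order, for example a product of two well-orders. In any infinite sequence of $Q$-coloured trees of height at most $\omega$, some tree has an injective, order-preserving map into a later one which sends each node to a node of greater or equal colour.

\begin{theorem}\label{thm:levels}
Let $Y$ be a level of height $\lambda\le\Lambda$. Then $Y$ is labelled. If $Y$ is not classical, then $X\le Y$ for every level $X$ with $X^0\subseteq Y^0$ and $X^1\subseteq Y^1$.
\end{theorem}

\begin{proof}
For finite $\lambda$ this follows from Lemma~\ref{lem:express}(2). Let $\lambda$ be infinite, and assume the theorem for all smaller heights.

We first show that $\le$ is a well-quasi-order on the levels of height below $\lambda$. The \emph{tree} of such a level $W$ consists of the sequences $(W_0,\dots,W_k)$ with $W_0=W$ and $W_{i+1}\in\Lev(W_i)$, ordered by extension. The colour of such a sequence is the pair $(\mu,\varepsilon)$, where $\mu$ is the height of $W_k$, and $\varepsilon$ is $0$ if $W_k$ is classical and $1$ otherwise.

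Suppose that the tree of $W$ maps into the tree of $W'$ as in Laver's theorem. We show by induction on the height of $X$ that, if a sequence ending in $X$ is sent to one ending in $X'$, then $X\le X'$. Each $Z\in\Lev(X)$ gives a proper extension of the first sequence, whose image ends in some $Z'\in\Lev(X')$. By induction $Z\le Z'$, so $\df(Z)^0\subseteq(X')^0$. Thus $X^0\subseteq(X')^0$, and the colours give $X^1\subseteq(X')^1$. If $X'$ is not classical, then $X\le X'$ by the theorem for smaller heights. If $X'$ is classical, then so is $X$, and again $X\le X'$. Applying this to the root gives $W\le W'$, as required.

Consequently there are finitely many levels $X_1,\dots,X_k$ of height below $\lambda$ such that, for any level $X$ of height below $\lambda$,
\[
X\in\Lev(Y)\quad\Longleftrightarrow\quad X_i\not\le X\text{ for all }i.
\]
Each $X_i$ is labelled and lies in $\df(X_i)^0$, so it is the value of a $\lambda$-term. If $F$ consists of one such term for each $i$, then $Y=W(\lambda,F)$. So all levels of height $\lambda$ are labelled.

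Finally, let $X$ be as in the statement. It is labelled, so by Lemma~\ref{lem:diagram} the set of $\lambda$-terms with value in $X^0$ is definable over $L_\lambda$. If $Y^0$ is infinite, Lemma~\ref{lem:eval}(2) shows that $X^0$ is definable in $Y^*$. If $Y^0$ is finite, this is trivial. Since $X^1\in\df(L_\lambda)$, Lemma~\ref{lem:express}(2) gives $X\le Y$.
\end{proof}

There are only countably many terms, and $\Lambda$ was arbitrary. This gives the following.

\begin{cor}\label{cor:count}
If $Y$ is a level of recursive height, then $Y^0$ is countable.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $\CZFP$ proves that every $\delta_{t,c}$ is in $L$. By Power Set and Strong Collection, it proves
\[
\exists\beta\in\Ord\ \forall t\subseteq1\ \forall c\in2^\omega\ (\delta_{t,c}\in L_\beta).
\]
This can be written as $\exists\beta\,\exists\vec w\,\delta$ with $\delta$ a $\SP$-formula. By Theorem~\ref{thm:rathjen}(1) it is provable in $\IKPP$. By Lemma~\ref{lem:sound}, $\KPP$ proves that there are names $\beta$ and $\vec w$ with $\Vdash\delta$. That assertion is $\Sigma_1^{\mathcal P}$, so by Theorem~\ref{thm:rathjen}(2) there really are such names, of recursive rank. Let $Y$ be $L_\beta$ as computed in $\mathcal K$. It is a level of recursive height.

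Take $t=\langle\emptyset,\{\emptyset\}\rangle$, which is forced to be a subset of $1$. For every $c\colon\omega\to2$, the name $\delta_{t,\check c}$ belongs to $Y^0$. Its present consists of the names $\check n$, the name $t$, and the names
\[
\big\langle\{\check k\mid k<n+2\}\cup\{t\},\ n+2\big\rangle\qquad\text{for which }c(n)=1.
\]
So different functions $c$ give different names, and $Y^0$ is uncountable. This contradicts Corollary~\ref{cor:count}.
\end{proof}

\section{Coding with Full Separation}

We now argue in $\IZF$, identifying a formula with its truth value in $\Omega=\mathcal P(1)$. A truth value $p$ is \emph{dense} if $\neg\neg p$, and \emph{stable} if $\neg\neg p\to p$. Note that $\LEM$ holds exactly when all dense truth values are true.

A \emph{stage} is a set of the form $L_\alpha$. Stages belong to $L$, and being a stage is absolute for $L$ by Theorem~\ref{thm:basic}. The union of a set of stages is a stage. If $X$ is a stage, then so are $\df(X)$ and
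\[
X|p=\{z\in X\mid p\}.
\]
In particular every truth value is a stage, and so $\Omega\in L$. If a stage $X$ is an element of a stage $N$, then $\df(X)\subseteq N$.

\subsection{Free Families}

Wang \cite{W3} recovers a set from the union of the $\df(X)$, as $X$ runs through a family of incomparable stages, and then reconstructs arbitrary sets by collapsing relations. We follow both steps. The new task is to find the incomparable stages without building them into the model.

\begin{defn}
A family $\langle Y_i\mid i\in I\rangle$ of inhabited stages is \emph{free} if $i=j$ whenever it is not false that $Y_i$ is a subset of $Y_j$ definable over $Y_j$ without parameters.
\end{defn}

\begin{lemma}\label{lem:thin}
Let $\langle Y_i\mid i\in I\rangle\in L$ be free and let $p$ be dense.
\begin{enumerate}\setlength\itemsep{0pt}
\item If $Y_i|p\in\df(Y_j|q)$, then either $q$ holds or $i=j$.
\item For every $c\subseteq I$, the set $\{i\in I\mid i\in c\vee p\}$ is in $L$.
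\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the definition of $Y_i|p$ uses a parameter, then $Y_j|q$ is inhabited and $q$ holds. Suppose that it uses none. If $p$ holds, then $Y_i$ is an inhabited subset of $Y_j|q$. So $q$ holds, and the same formula defines $Y_i$ over $Y_j$. Since $p$ is dense, freeness gives $i=j$.

(2) The set $M=\bigcup_{j\in c}\df(Y_j|p)$ is a stage. By (1), the set in question is $\{i\in I\mid Y_i|p\in M\vee p\}$, which is in $L$ by Separation in $L$.
\end{proof}

To construct free families we use Friedman's interpretation of $\ZF$ in $\IZF$ \cite{Fr}. It keeps the same domain and applies the negative translation to the logic. Equality and membership are replaced by the stable relations $=^*$ and $\in^*$. Here $x\in^*y$ means $\neg\neg\exists z\in y\,(x=^*z)$, and $x=^*y$ means that each element of either set is an $\in^*$-element of the other. Every stable, $=^*$-invariant property may be used in its Separation scheme.

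Write $\rho(x)$ for the rank of $x$ in this interpretation, so that $\rho(x)=\sup\{\rho(y)+1\mid y\in x\}$. Comparisons between values of $\rho$ are stable and are defined by $\in$-recursion, so they are absolute for $L$. By induction, $\rho(L_\alpha)=\rho(\alpha)$.

Every ordinal $\kappa$ of the interpretation which is defined by a formula is $\rho(\alpha)$ for an actual ordinal $\alpha$. Indeed, Collection and Separation give a set of sets $x$ with $\rho(x)=\kappa$ which is inhabited if there is any such $x$. Let $\alpha$ be the union of the ranks of its members.

A \emph{cut} of a stage $N$ is a subset $J\neq N$ such that membership in $J$ is stable, and such that $y\in J$ whenever $y\in N$, $z\in J$ and $\rho(y)\le\rho(z)$. Then $J=\{z\in N\mid\rho(z)<\rho(J)\}$, so two cuts with the same value of $\rho$ are equal. Conversely, any definition in the interpretation of an ordinal below $\rho(N)$ determines a cut. So a definable function on $\rho(N)$ induces an actual function on cuts.

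\begin{lemma}\label{lem:free}
Let $N$ be a stage such that $\rho(N)$ is a cardinal $\kappa\ge\aleph_2$ of the interpretation carried out in $L$. Then the set $K$ of cuts of $N$ is in $L$. Moreover, $L$ contains injections $\omega\to K$ and $K\times K\to K$, and a free family $\langle Y_J\mid J\in K\rangle$ in which each $Y_J$ is $\df(X)$ for a stage $X\subseteq N$ depending on $J$.
\end{lemma}

\begin{proof}
For a cut $J$, let $X_J=\bigcup\{\df(X)\mid X\in J\text{ is a stage}\}$. This is a stage contained in $N$, and $\rho(X_J)=\rho(J)$. Hence $J$ is definable from $N$ and $X_J$. So $J\in L$, and it follows that $K\in L$.

Now work in $L$. The two injections are induced by the inclusion $\omega\subseteq\kappa$ and by G\"odel's pairing function on $\kappa$. In the interpretation, let $G$ be the set of triples $(\xi,n,\eta)$ for which it is not false that there are cuts $J$ and $J'$ with the following properties: $\rho(J)=\xi$, $\rho(J')=\eta$, and the $n$th parameter-free formula defines $\df(X_{J'})$ over $\df(X_J)$. Given $\xi$ and $n$ there is at most one such $\eta$, because $\rho(\df(X_{J'}))=\eta+1$.

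Hajnal's theorem \cite{Ha} says, in $\ZFC$, that if $\kappa\ge\aleph_2$ is a cardinal and each $g(\xi)\subseteq\kappa$ is countable, then there is an $S\subseteq\kappa$ of size $\kappa$ with $\eta\notin g(\xi)$ for all distinct $\xi,\eta\in S$. Apply it in the classical inner model $L[G]$ of the interpretation, with $g(\xi)=\{\eta\mid\exists n\,(\xi,n,\eta)\in G\}$. The increasing enumeration of the least such $S$ is definable, so it induces an injection $e\colon K\to K$. The family $Y_J=\df(X_{e(J)})$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Working in $L$, choose a stage $N$ with $\rho(N)=\aleph_2$. Lemma~\ref{lem:free} gives a free family in $L$ indexed by $\omega$. The truth value $p$ of $t=0\vee t=1$ is dense, so $c'=\{n\mid c(n)=1\vee p\}$ is in $L$ by Lemma~\ref{lem:thin}. Let $a_n=(n+2)\cup\{t\}$. If $p$ holds, then $a_n\in\omega$. Therefore
\[
\delta_{t,c}=\omega\cup\{t\}\cup\{a_n\mid n\in c'\}\in L.\qedhere
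\]
\end{proof}

\subsection{All Truth Values at Once}

Lemma~\ref{lem:thin} treats one dense truth value at a time. To treat them all in a single stage we use a diagonal argument modelled on Curry's paradox. Say that $K$ \emph{covers} a set if that set is the image of a subset of $K$. The surjection need not be in $L$.

\begin{lemma}\label{lem:uniform}
Let $\langle Y_{i,J}\mid i\in2,\,J\in K\rangle\in L$ be free, and let $U=\bigcup_{i,J}\df(Y_{i,J})$. If $K$ covers $\df(U)$, then $\{J\in K\mid J\in y\vee\LEM\}\in L$ for every $y\subseteq K$.
\end{lemma}

\begin{proof}
For $J\in K$, $p\in\Omega$ and $c\subseteq K$, define the stage
\[
Z(J,p,c)=U|p\ \cup\ \df(Y_{0,J}|p)\ \cup\bigcup_{J'\in c}\df(Y_{1,J'}|p).
\]
It equals $U$ if $p$ holds. Let $M$ be the union of the stages $\df(Z(J,q,c))$ for $J\in y$, $q\in\Omega$ and $c\subseteq K$. Then $M\in L$, and so $L$ contains
\[
y'=\{J\in K\mid\LEM\vee Z(J,p,c)\in M\text{ for all dense }p\text{ and all }c\in\mathcal P(K)\cap L\}.
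\]
Clearly $J\in y\vee\LEM$ implies $J\in y'$. For the converse, suppose that $J$ satisfies the second disjunct. We show that $J\in y\vee p$ for every dense $p$.

Fix a surjection $f\colon D\to\df(U)$ with $D\subseteq K$, and let
\[
c=\{J'\in K\mid(J'\in D\wedge Y_{1,J'}|p\in f(J'))\to p\}.
\]
Since $p$ implies $c=K$, Lemma~\ref{lem:thin}(2) gives $c\in L$. So $Z(J,p,c)\in\df(Z(J^*,q,c^*))$ for some $J^*\in y$, $q$ and $c^*$. In particular $Y_{0,J}|p\in Z(J^*,q,c^*)$. By Lemma~\ref{lem:thin}(1), either $J=J^*\in y$ or $q$ holds.

If $q$ holds, then $Z(J,p,c)\in\df(U)$, say $Z(J,p,c)=f(J')$. Let $s$ be the statement $Y_{1,J'}|p\in Z(J,p,c)$, so that $J'\in c$ is equivalent to $s\to p$. By Lemma~\ref{lem:thin}(1), $s$ implies $p\vee J'\in c$, and hence $s$ implies $p$. Thus $J'\in c$. This gives $s$, and therefore $p$.

Taking $p$ to be $J\in y\vee J\notin y$ shows that $J\in y$ or $J\notin y$. In the second case every dense truth value is true, which is $\LEM$.
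\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
We prove by Set Induction that
\[
(\LEM\to x\in L)\to x\in L.
\]
Both claims follow, since $\LEM$ implies that every ordinal is in $L$. So suppose that $\LEM\to x\in L$. By the induction hypothesis $x\subseteq L$. By Collection there is a stage $A=L_\gamma$ with $x\subseteq A$ and $\LEM\to x\in A$.

\smallskip\noindent\textbf{Choosing the cuts.}
By $\CP$, some connected ordinal $\lambda_0$ covers $\gamma$. Working in $L$, choose a stage $N_0$ such that $\kappa=\rho(N_0)$ is a cardinal of the interpretation above $\aleph_1$, $\rho(A)$ and $\rho(L_{\lambda_0})$. Working in $V$, choose an ordinal $H$ such that $\rho(H)$ is a cardinal of the interpretation above $\kappa$. Let $g_1$ map a subset of a connected ordinal $\lambda_1$ onto $H$.

Elements of a connected ordinal with the same value of $\rho$ are equal. So $\rho(\beta)\mapsto\rho(g_1(\beta))$ is, in the interpretation, a partial function from $\rho(\lambda_1)$ onto $\rho(H)$. Hence $\rho(\lambda_1)\ge\kappa$. Let $\lambda=\{\beta\in\lambda_1\mid\rho(\beta)<\kappa\}$ and $N=L_\lambda$. Then $\rho(N)=\kappa$, so Lemma~\ref{lem:free} applies to $N$. Reindex its free family by $2\times K$, and let $U$ be as in Lemma~\ref{lem:uniform}.

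The map $\beta\mapsto\{z\in N\mid\rho(z)<\rho(\beta)\}$ injects each of $\lambda$ and $\lambda_0$ into $K$. So $K$ covers $\lambda$ and $\gamma$. Each element of $L_\lambda$ is described by a finite tree of formulae and elements of $\lambda$, and such trees can be coded in $K$. So $K$ covers $N$, and likewise $A$. Each element of $\df(U)$ is described by finitely many formulae, elements of $K$ and elements of $N$. So $K$ covers $\df(U)$, and Lemma~\ref{lem:uniform} applies.

\smallskip\noindent\textbf{Recovering $x$.}
Let $g$ map a subset of $K$ onto the transitive set $A'=A\cup\{x\}$. If $\LEM$ holds, then $A'=A$ and $K$ has size $\kappa$ in $L$. In that case let $\ell$ be the $<_L$-least injection of $A$ into $K$. For $a\in A'$, put
\[
\lab(a)=\{z\in N\mid\neg\neg(\LEM\wedge z\in\ell(a))\}.
\]
This is a cut, and it equals $\ell(a)$ if $\LEM$ holds. For $a\in A'$ and $J,J'\in K$, define
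\[
h(J,J')=a\quad\Longleftrightarrow\quad J'=\lab(a)\wedge(\LEM\vee g(J)=a).
\]
Then $h$ is a partial function from $K\times K$ onto $A'$. Let $R$ be the relation on $K\times K$ which holds of $i$ and $j$ when $h(i)$ and $h(j)$ are defined and $h(i)\in h(j)$.

By Lemma~\ref{lem:uniform} and the pairing function on $K$, the relation $iRj\vee\LEM$ is in $L$. If $\LEM$ holds, then $iRj$ just says that the second coordinates of $i$ and $j$ are $\ell(a)$ and $\ell(b)$ for some $a\in b\in A$. So the relation $\LEM\to iRj$ is in $L$, by Separation in $L$. The intersection of these two relations is $R$, and hence $R\in L$.

Induction along $R$ is valid, because $h$ maps $R$ into $\in$. So the collapse $\pi(j)=\{\pi(i)\mid iRj\}$ can be formed in $L$. By induction it agrees with $h$ wherever $h$ is defined. Therefore $x\in L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
In a Heyting-valued model \cite{Gr}, enumerate the domain of a given element $a$ as $\langle a_\xi\mid\xi<\lambda\rangle$. The ordinal $\check\lambda$ satisfies trichotomy, so it is connected. Giving the pair $\langle\check\xi,a_\xi\rangle$ the value $a(a_\xi)$ defines a surjection from a subset of $\check\lambda$ onto $a$.

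In a realizability universe \cite{Mc}, fix an element $0$ of the algebra and put $\nabla\xi=\{\langle0,\nabla\eta\rangle\mid\eta<\xi\}$. By induction, $\nabla\xi=\nabla\eta$ is realizable exactly when $\xi=\eta$, and $\nabla\xi\in\nabla\eta$ is realizable exactly when $\xi<\eta$. In each case one realizer works for all $\xi$ and $\eta$. So $\nabla\lambda$ is realized to be a connected ordinal. Given $a=\{\langle e_\xi,a_\xi\rangle\mid\xi<\lambda\}$, attach $e_\xi$ to the internal ordered pair of $\nabla\xi$ and $a_\xi$. The result is realized to be a surjection from a subset of $\nabla\lambda$ onto $a$, by a realizer which does not depend on $a$.
\end{proof}

\begin{cor}
Over any model of $\ZFC$, both the Kleene realizability universe and the Heyting-valued model over the open subsets of $\mathbb R$ satisfy $V=L$.
\end{cor}

\begin{proof}
Both satisfy $\IZF+\CP+\neg\LEM$.
\end{proof}

\section{Remaining Questions}

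Theorems~\ref{thm:A} and~\ref{thm:B} show that over $\CZFP$ both of the substantial requirements on an inner model can fail for $L$. The contrast with $\IZF$ comes from the height of the stages that are available. In $\mathcal K$, at recursive heights, every sublevel of a non-classical level is definable over it. Full Separation reaches heights at which there are infinite free families.

The axiom $\CP$ was used only to find a set of cuts which covers both the given set and the stage carrying the free family. We do not know how to do without it.

\begin{question}[Lubarsky]
Does $\IZF$ prove $\Ord\subseteq L$?
\end{question}

\noindent By Theorem~\ref{thm:C}, a countermodel must violate $\CP$, and the missing ordinal cannot be one of the $\delta_{t,c}$. Finally, the top node of $\mathcal K$ is classical, so our proof of Theorem~\ref{thm:B} gives unprovability and not the consistency of the negation.

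\begin{question}
Is $\CZFP+\neg(\Ord\subseteq L)$ consistent?
\end{question}

\end{document}
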